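\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\DeclareMathOperator\im{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\title{Cyclotomic Zariski tuples and cup products at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14F35, 14F45}
\keywords{Zariski pairs, conjugate varieties, Weil pairing, cohomology at infinity}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Artal, Cogolludo and Mart\'in-Morales. For $d\geq4$, the
unions of a smooth plane curve of degree $d$ with a triangle of maximal tangents form
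$\lfloor d/2\rfloor+1$ families, indexed by the $d$-th roots of unity up to complex conjugation.
All the complements have fundamental group $\ZZ^3$, and different families have non-homeomorphic
complements. This yields arithmetic Zariski tuples over cyclotomic fields. We identify the root of
unity with a Weil pairing, up to a fixed sign, and read it off the cup product at infinity. The
fundamental group is obtained from a single pencil. Neither the theory of graph manifolds nor any
group presentation is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Applying a field automorphism to the coefficients of the equations of a complex variety produces
a \emph{conjugate} variety, whose topology may be different. Serre~\cite{Serre} found conjugate
varieties with non-isomorphic fundamental groups, and Abelson~\cite{Abelson} found
non-homeomorphic ones with the same fundamental group. Plane curves with the same combinatorics
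and pairwise non-homeomorphic embeddings in $\PP^2$ are said to form a \emph{Zariski tuple},
which is \emph{arithmetic} if the curves are conjugate.

Artal, Cogolludo and Mart\'in-Morales~\cite{ACM} showed that conjugate curve complements can be
non-homeomorphic even when their fundamental groups are abelian. Their examples are the
\emph{triangular curves}, made of a smooth curve of degree $d$ and three non-concurrent lines,
each meeting it at a single point. Such a curve carries a $d$-th root of unity $\zeta$, defined
up to complex conjugation. The main theorem of~\cite{ACM} says that, for $d\geq4$, the
fundamental group of the complement is always $\ZZ^3$, whereas two complements are homeomorphic
exactly when their roots agree up to complex conjugation. In this paper we give an elementary
proof of that theorem (Theorems~\ref{thm:complement} and~\ref{thm:abelian} and
Corollary~\ref{cor:tuples}).

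The case $d=3$ goes back to~\cite{Artal,AC}. The families were described in~\cite{CC}, and their
embeddings were distinguished by Shirane~\cite{Sh18,Sh19}. In~\cite{ACM} the complements are
distinguished by the linking invariant of~\cite{AFG}. Its invariance under homeomorphisms of the
complement is deduced from the work of Waldhausen and Neumann on
$3$-manifolds~\cite{Wal67,Wal68,Neumann}, a method developed further in~\cite{GB,Sh24}. The
fundamental groups are found in~\cite{ACM} through Kummer covers, two Reidemeister--Schreier
computations and a degeneration.

Like~\cite{ACM}, we look at the boundary manifold of the complement, but we only use its cup
product. A rank count singles out the meridian of the smooth component. The cup product then
returns the intersection form of that component, and with it an intersection number modulo $d$
that determines $\zeta$. For the fundamental group, we place the smooth component in a pencil
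without multiple fibers, which makes its meridian central.

Several ingredients have antecedents. Cohen and Suciu~\cite{CS} studied the cohomology rings of
boundary manifolds, and observed that components of positive genus contribute additional
products. Our intersection number is a Weil pairing, and Lemma~\ref{lem:weil} is an instance of
a classical formula, see~\cite{Howe}. Weil pairings on cubics are used in~\cite{ABST} to study
the connectedness of realization spaces. The pencil argument follows
Nori~\cite[Lemma~1.5]{Nori} and Cogolludo--Elduque~\cite[\S2.4]{CE}. We prove what we need
directly and rely on none of these results.

The paper is organized as follows. In \S\ref{sec:families} we recall the families of triangular
curves. Their complements are distinguished in \S\ref{sec:tuples}, and the fundamental groups
are computed in \S\ref{sec:pi1}. In \S\ref{sec:extension} both results are carried over to
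arbitrary contact orders, which recovers the extension given in~\cite[\S4]{ACM}.

\section{The equisingular families of triangular curves}\label{sec:families}

We begin by putting the curves in normal form. The content of this section is known,
see~\cite{CC,Sh18,ACM}.

Fix $d\geq3$. Let $\hat C=C\cup L_1\cup L_2\cup L_3$ be a triangular curve, with $C$ smooth of
degree $d$ and $C\cap L_i=\{P_i\}$. Since $L_i$ is the tangent line at $P_i$, the three points
are distinct and $C$ misses the vertices of the triangle. Choose coordinates in which
$L_1,L_2,L_3$ are $x=0$, $y=0$, $z=0$, and $P_1=[0:-1:1]$, $P_2=[-1:0:1]$. The equation $F$ of
$C$ with $F(0,0,1)=1$ then satisfies
\begin{equation}\label{eq:normal}
F(0,y,z)=(y+z)^d,\quad F(x,0,z)=(x+z)^d,\quad F(x,y,0)=(x+\zeta y)^d
\end{equation}
for some $\zeta$, and the coefficient of $y^d$ shows that $\zeta^d=1$. Thus $P_3=[-\zeta:1:0]$.
Let $\hat\Sigma^{(d)}_\zeta$ be the set of triangular curves admitting such coordinates.
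Exchanging $x$ and $y$ replaces $\zeta$ by $\bar\zeta$, so it is enough to let $\zeta$ run over
\[
\TT_d^+=\{\zeta\in\CC\mid\zeta^d=1,\ \im\zeta\geq0\},
\]
a set with $\lfloor d/2\rfloor+1$ elements.

\begin{prop}\label{prop:families}
Each $\hat\Sigma^{(d)}_\zeta$ is non-empty, and any two of its members are related by a
homeomorphism of $\PP^2$.
\end{prop}

\begin{proof}
The solutions of~\eqref{eq:normal} are the forms $F_\zeta+xyz\,G$, where $\deg G=d-3$ and
\[
F_\zeta=(x+y+z)^d-(x+y)^d+(x+\zeta y)^d.
\]
If $\zeta\neq1$, then $F_\zeta$ defines a Fermat curve, which is smooth. If $\zeta=1$, the
general member is smooth outside the base points $P_i$ by Bertini's theorem, and it is smooth at
$P_i$ because $G(P_i)\neq0$. So the forms $G$ that give smooth curves make up a non-empty
Zariski open set, which is connected.

Blowing up $d$ times over each $P_i$, following $L_i$, turns all these triangular curves into
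normal crossing divisors on one fixed surface. Along a path of forms $G$, Ehresmann's theorem
gives an isotopy that respects the components of the divisors, and it descends to $\PP^2$.
\end{proof}

From now on we write
\[
T=\{xyz\neq0\}\cong(\CC^*)^2,\qquad C^*=C\cap T,\qquad X=\PP^2\setminus\hat C=T\setminus C^*,
\]
and we use the coordinates $u=x/z$ and $v=y/z$ on $T$. Homology and cohomology have integer
coefficients.

\section{Zariski tuples of conjugate curves}\label{sec:tuples}

In this section $\zeta$ is expressed through an intersection number on $C$, and that number is
then recovered from the topology of $X$.

\subsection{An invariant of the smooth component: the Weil pairing}\label{sec:weil}

The winding numbers of $u$ and $v$ form a basis $\alpha,\beta$ of $H^1(T)$. On $C$ these
functions have divisors $d(P_1-P_3)$ and $d(P_2-P_3)$. Hence every $a\in H^1(T)$ vanishes
modulo $d$ on small loops around the punctures of $C^*$, and defines a class modulo $d$ on the
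closed surface $C$. By Poincar\'e duality there is $c_a\in H_1(C^*)$ such that
\begin{equation}\label{eq:dual}
c_a\cdot c\equiv a(c)\pmod d\qquad\text{for all }c\in H_1(C^*).
\end{equation}
For $a,b\in H^1(T)$ put
\[
w(a,b)=b(c_a)\in\ZZ/d\ZZ,\qquad w(C)=w(\alpha,\beta).
\]
Since $b(c_a)\equiv c_b\cdot c_a\equiv-a(c_b)$, the form $w$ is well defined, bilinear and
alternating. In particular, its value on any basis of $H^1(T)$ is $\pm w(C)$.

\begin{lema}\label{lem:weil}
If $C$ satisfies~\eqref{eq:normal}, then $\exp\bigl(2\pi i\,w(C)/d\bigr)=(-1)^{d-1}\zeta$.
\end{lema}

\begin{proof}
The map $u:C\to\PP^1$ has degree $d$ and is totally ramified at $P_1$ and $P_3$. Choose a ray
$\ell$ from $0$ to $\infty$ that avoids $-1$ and the other critical values. Its preimage
consists of $d$ arcs $\sigma_0,\dots,\sigma_{d-1}$ from $P_1$ to $P_3$. Let $\gamma_j$ be a loop
in $C^*$ that goes out along $\sigma_j$ and returns along $\sigma_0$, changing arcs along small
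circles $|u|=\mathrm{const}$ around $P_3$ and $P_1$. As $1/u$ is the $d$-th power of a local
coordinate at $P_3$, we can number the arcs so that $u$ makes $j$ positive turns during the
change near $P_3$. Then $1+u$ has winding number $j$ along $\gamma_j$.

Away from $P_1$ and $P_3$, the cycle $\gamma=\sum_j\gamma_j$ coincides with
$u^{-1}(\ell)-d\sigma_0$. Intersection with $u^{-1}(\ell)$ computes the winding number of $u$,
so we may take $c_\alpha=\gamma$.

Write $v=(1+u)\psi$, where $\psi=y/(x+z)$. The function $\psi$ has no zeros or poles on the
closed arcs $\sigma_j$, and $\psi(P_1)=-1$, $\psi(P_3)=-\zeta^{-1}$. The polynomial $F(u,v,1)$
is monic in $v$ with constant term $(1+u)^d$, so the product of the values of $\psi$ on a fiber
of $u$ is the constant $(-1)^d$. Hence the integrals $I_j=\int_{\sigma_j}\mathrm d\psi/\psi$
satisfy $e^{-I_0}=\zeta$ and $\sum_jI_j=0$. The lemma follows from
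\[
\beta(\gamma)=\sum_{j=0}^{d-1}\Bigl(j+\frac{I_j-I_0}{2\pi i}\Bigr)
=d\,\Bigl(\frac{d-1}{2}-\frac{I_0}{2\pi i}\Bigr).\qedhere
\]
\end{proof}

\subsection{The cup product at infinity}\label{sec:cup}

The function $\rho=|u|^2+|u|^{-2}+|v|^2+|v|^{-2}$ is proper on $T$. Being real algebraic, it has
finitely many critical values on $T$ and on $C^*$. So for large $k$ the pair $(T,C^*)$ is
obtained by attaching an open collar to the compact pair
\[
W=\{\rho\leq k\},\qquad S=C\cap W.
\]
Since $\rho$ is a convex function of $(\log|u|,\log|v|)$, we have $W\cong(S^1)^2\times D^2$, and
$\partial W$ is a $3$-torus. Take a tubular neighborhood $N=S\times D^2$ of $S$ in $W$, with
$N\cap\partial W=\partial S\times D^2$. Then $X$ is obtained from $\overline{W\setminus N}$ by
attaching an open collar along its boundary, the closed connected orientable $3$-manifold
\[
M=\overline{\partial W\setminus N}\,\cup\,(S\times S^1).
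\]
Therefore the ring $H^*(M)$ is $\varinjlim H^*(X\setminus K)$, where $K$ runs over the compact
subsets of $X$. It follows that a homeomorphism of complements preserves
\begin{equation}\label{eq:data}
V=H^1(M),\qquad\text{the map }H^1(X)\to V,\qquad\text{and }\pm\tau,
\end{equation}
where $\tau(a_1,a_2,a_3)=\langle a_1\cup a_2\cup a_3,[M]\rangle$ is the triple product on $V$.

Let $\mu=\{\mathrm{pt}\}\times S^1$ be the meridian of $C$, and let
$V_0=\{a\in V\mid a(\mu)=0\}$. The winding number of $F/z^d$ is a class $f$ with $f(\mu)=1$, so
$V=V_0\oplus\ZZ f$. The space
\[
Z=M\cup N=\partial W\cup N
\]
is obtained from $M$ by filling in the meridians. Hence $V_0=H^1(Z)$, and classes in $V_0$ can
be restricted both to $\partial W$ and to $S$. Excision and Lefschetz duality give
\[
H^1(Z,\partial W)=H^1(S,\partial S)\cong H_1(S)=H_1(C^*).
\]
Let $r_c\in V_0$ be the image of the class corresponding to $c\in H_1(S)$, so that
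$r_c(c')=c\cdot c'$ for $c'\in H_1(S)$. Let $R\subset V_0$ be the group of all the $r_c$.

\begin{lema}\label{lem:cup}
For a suitable orientation of $M$, the following statements hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{cup:a} The restriction $V_0\to H^1(\partial W)$ is surjective, with kernel $R$.
\item\label{cup:b} On $V_0$, the form $\tau$ is the pull-back of the triple product of the
$3$-torus $\partial W$, up to sign.
\item\label{cup:c} $\tau(a,r_c,b)=a(\mu)\,b(c)$ for all $a\in V$, $c\in H_1(S)$ and $b\in V_0$.
\end{enumerate}
\end{lema}

\begin{proof}
\ref{cup:a} We use the exact sequence of the pair $(Z,\partial W)$. The connecting map
$H^1(\partial W)\to H^2(S,\partial S)=\ZZ$ is evaluation on $\partial S$, so it suffices to see
that $[\partial S]=0$ in $H_1(\partial W)$. Since $\partial S$ bounds in $W$, its class is a
multiple of $\{\mathrm{pt}\}\times\partial D^2$. The multiple is zero because $\partial S$
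misses the torus $\{|u|=|v|=\varepsilon\}\subset\partial W$, which for large $k$ lies close to
the vertex $[0:0:1]\notin C$.

\ref{cup:b} The cycles $M$ and $\partial W$ differ by $\partial N$, so they are homologous in
$Z$.

\ref{cup:c} On $M$, the class $r_c$ is supported in $S\times S^1$, so the product can be
computed there. On this piece $r_c$ and $b$ are pulled back from $S$. The K\"unneth formula
gives $\pm a(\mu)\langle r_c\cup b,[S,\partial S]\rangle=\pm a(\mu)\,b(c)$, with a sign that
depends only on the orientations.
\end{proof}

\begin{prop}\label{prop:invariance}
If $d\geq4$, the homeomorphism type of $X$ determines $w(C)$ up to sign.
\end{prop}

\begin{proof}
We recover $V_0$, $R$, $H^1(T)$ and $\pm w$ in turn from the data~\eqref{eq:data}.

\emph{The subgroup $V_0$ is the set of $a\in V$ for which the form $\tau(a,\cdot,\cdot)$ has
rank at most $5$.} Indeed, if $a\in V_0$, this form has rank at most $3$ on $V_0$
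by~\ref{cup:b}, and hence at most $5$ on $V=V_0\oplus\ZZ f$. If $a\notin V_0$,
then~\ref{cup:c} gives $\tau(a,r_c,r_{c'})=a(\mu)\,c'\cdot c$. So the rank is at least that of
the intersection form of $C$, which is $(d-1)(d-2)\geq6$.

\emph{The subgroup $R$ is $\{r\in V_0\mid\tau(r,V_0,V_0)=0\}$.} This follows from~\ref{cup:a}
and~\ref{cup:b}, since the triple product of a $3$-torus is a determinant.

\emph{The group $H^1(T)$ is the intersection of $V_0$ with the image of $H^1(X)$.} Indeed,
$H^1(T)=H^1(W)$ embeds in $V_0$, as it embeds in $H^1(\partial W)$. Moreover, a class on $X$
comes from $T$ exactly when it vanishes on $\mu$.

Finally, consider the pairing $B(r,b)=\tau(f,r,b)$ on $R\times V_0$. By~\ref{cup:c} it depends
only on the class of $f$ in $V/V_0\cong\ZZ$, which is a generator. So $B$ is determined up to
sign. Since $B(r_c,b)=b(c)$, condition~\eqref{eq:dual} says that $r=r_{c_a}$ satisfies
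\[
B(r',r-a)\equiv0\pmod d\qquad\text{for all }r'\in R,
\]
and for any such $r\in R$ we have $w(a,b)\equiv B(r,b)$. Thus the form $w$ on $H^1(T)$ is
determined up to sign, and so is its value on a basis.
\end{proof}

\subsection{Main result}

We can now classify both the embeddings and the complements.

\begin{thm}[{\cite{Sh18,Sh19,ACM}}]\label{thm:complement}
Let $d\geq4$ and $\hat C_j\in\hat\Sigma^{(d)}_{\zeta_j}$, with $\zeta_j\in\TT_d^+$ for $j=1,2$.
The following conditions are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item $\zeta_1=\zeta_2$;
\item the pairs $(\PP^2,\hat C_1)$ and $(\PP^2,\hat C_2)$ are homeomorphic;
\item the complements $\PP^2\setminus\hat C_1$ and $\PP^2\setminus\hat C_2$ are homeomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:families}, (1) implies (2), which clearly implies (3). If (3) holds,
then $w(C_1)=\pm w(C_2)$ by Proposition~\ref{prop:invariance}. Lemma~\ref{lem:weil} gives
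$\zeta_1=\zeta_2^{\pm1}$, and both roots lie in $\TT_d^+$.
\end{proof}

\begin{obs}
Proper homotopy equivalences also preserve the data~\eqref{eq:data}. So for
$\zeta_1\neq\zeta_2$ the complements are not even properly homotopy equivalent.
\end{obs}

\section{Fundamental groups of the complements}\label{sec:pi1}

We now compute $\pi_1(X)$ for all the families at once, with one exception in degree three.

\subsection{The exceptional cubic case}\label{sec:cubic}

Let $(d,\zeta)=(3,1)$, so that $F=(x+y+z)^3-\lambda xyz$ with $\lambda\neq0$. The equation
$q^3=uv$ defines an unramified triple cover of $T$, which is a torus with coordinates $u,q$. In
it, $C^*$ splits into the three disjoint curves $1+u+v=\eta q$, where $\eta^3=\lambda$. The
winding numbers of $u$, $q$ and these three equations are independent. So $X$ has a finite
connected cover with first Betti number at least $5$, and $\pi_1(X)\not\cong\ZZ^3$.

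\subsection{A pencil without multiple fibers}

Consider the curves $C_t=\{F=t\,xyz^{d-2}\}$, for $t\in\CC$, and the function
\[
h=\frac{F}{xyz^{d-2}}:T\longrightarrow\CC.
\]
Its fibers are the curves $C_t\cap T$, and $X=h^{-1}(\CC^*)$.

\begin{lema}\label{lem:pencil}
The map $h$ is a locally trivial fibration with connected fiber over the complement $U$ of a
finite subset of $\CC^*$. If $(d,\zeta)\neq(3,1)$, every fiber contains a point at which $h$ is
a submersion.
\end{lema}

\begin{proof}
The set $U$ of those $t$ for which $C_t$ is smooth is Zariski open and contains~$0$. All the
$C_t$ meet the triangle in the same finite set. So over $U$ the map $h$ is a smooth proper
family of connected curves with finitely many disjoint sections removed, and Ehresmann's theorem
applies.

For the second claim we need a reduced component in each $C_t$. If $d\geq4$, then $xyz^{d-2}$
vanishes to order at least two at $P_3$, so every $C_t$ is smooth at that point. If $d=3$, a
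member without a reduced component is a triple line. In that case $P_1,P_2,P_3$ are collinear,
that is, $\zeta=1$.
\end{proof}

\subsection{Main results on fundamental groups}

\begin{thm}[\cite{ACM}]\label{thm:abelian}
If $\hat C\in\hat\Sigma^{(d)}_\zeta$ and $(d,\zeta)\neq(3,1)$, then
$\pi_1(\PP^2\setminus\hat C)\cong\ZZ^3$.
\end{thm}

\begin{proof}
Let $\Delta\subset U$ be a small disk centered at $0$. Put $\Delta^*=\Delta\setminus\{0\}$ and
$U^*=U\setminus\{0\}$, and take the base point in $h^{-1}(\Delta^*)\cong C^*\times\Delta^*$.

By Lemma~\ref{lem:pencil}, the group $\pi_1(h^{-1}(U^*))$ is generated by the group of the fiber
and by arbitrary lifts of standard loops around $0$ and around the points $t\notin U$. The fiber
is connected and $h$ has a local section near each such $t$. So the lift around $t$ can be taken
to be the boundary of a small disk in that section, joined to the base point by a path. This
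lift is trivial in $X$. Since $h^{-1}(U^*)$ is Zariski open in $X$, its fundamental group maps
onto $\pi_1(X)$. Hence
\[
\pi_1(C^*)\times\ZZ=\pi_1(h^{-1}(\Delta^*))\longrightarrow\pi_1(X)
\]
is surjective. The factor $\ZZ$ is generated by the meridian $\mu$ of $C$, which is therefore
central in $\pi_1(X)$.

The kernel of the surjection $\pi_1(X)\to\pi_1(T)$ is the normal closure of $\mu$, so it is the
cyclic group $\langle\mu\rangle$. As $h_*$ sends $\mu$ to a generator of $\pi_1(\CC^*)$, the map
$\pi_1(X)\to\pi_1(T)\times\pi_1(\CC^*)=\ZZ^3$ is an isomorphism.
\end{proof}

Together with \S\ref{sec:cubic}, this shows that Theorem~\ref{thm:complement} also holds for
$d=3$. For larger $d$ we obtain the announced tuples.

\begin{cor}[\cite{ACM}]\label{cor:tuples}
Let $d\geq4$. Choosing one curve in $\hat\Sigma^{(d)}_\zeta$ for each $\zeta\in\TT_d^+$ gives a
Zariski $(\lfloor d/2\rfloor+1)$-tuple. The complements are pairwise non-homeomorphic and all
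have fundamental group $\ZZ^3$. If $m\notin\{1,2,3,4,6\}$ divides $d$, the curves
$xyz\,F_\zeta=0$, with $\zeta\in\TT_d^+$ of order $m$, form an arithmetic Zariski
$\frac{\phi(m)}2$-tuple over $\QQ(e^{2\pi i/m})$ with the same two properties.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:complement} and~\ref{thm:abelian}. For the last claim, the forms
$F_\zeta$ with $\zeta$ of order $m$ define smooth curves and are Galois conjugate, and
$\frac{\phi(m)}2\geq2$ of these roots lie in $\TT_d^+$.
\end{proof}

\begin{obs}
The standard Cremona transformation is an automorphism of $T$. So everything proved about
complements applies also to the Cremona transforms $\tilde\Sigma^{(d)}$ considered
in~\cite{ACM}, which consist of a cuspidal curve of degree $2d$ and the triangle.
\end{obs}

\section{An extension to Artal--Shirane curves}\label{sec:extension}

An \emph{Artal--Shirane curve} is the union of a triangle, say $xyz=0$, and a smooth curve $C$
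of degree $d\geq3$ that misses its vertices. Let $s$ be the greatest common divisor of all the
contact orders of $C$ with the sides, and put $n=d/s$. After rescaling the coordinates, $C$ has
an equation
\begin{equation}\label{eq:general}
F=G_1(y,z)^s+G_2(x,z)^s+G_3(x,y)^s-x^d-y^d-z^d+xyz\,G.
\end{equation}
Here the $G_i$ are forms of degree $n$ in which the pure powers of the variables have
coefficient $1$, except that $y^n$ has a coefficient $\zeta$ in $G_3$, with $\zeta^s=1$. For
$s=d$ this is~\eqref{eq:normal}.

\begin{thm}[{\cite[\S4]{ACM}}]
The complement of an Artal--Shirane curve not in $\hat\Sigma^{(3)}_1$ has fundamental group
$\ZZ^3$. If two Artal--Shirane curves with the same $d$ and $s$ have homeomorphic complements,
then their roots of unity are equal or complex conjugate.
\end{thm}

\begin{proof}
The proofs of Lemma~\ref{lem:pencil} and Theorem~\ref{thm:abelian} apply with $P_3$ any point
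of $C\cap L_3$. For $d=3$, a triple line in the pencil forces the curve to lie in
$\hat\Sigma^{(3)}_1$. This proves the first claim.

For the second we may assume $d\geq4$, since for $d=3$ either $s=1$ or the curves are
triangular. The definition of $w(C)$ makes sense modulo $s$, and \S\ref{sec:cup} applies with
congruences modulo $s$. It remains to compute $w(C)$.

For fixed $\zeta$, the smooth curves~\eqref{eq:general} are parametrized by a Zariski open
subset of an affine space, which is connected. On it $w(C)$ is constant, because cycles in $C^*$
representing a basis of $H_1(C)$ can be moved to nearby curves without changing their winding or
intersection numbers. The family contains a curve satisfying~\eqref{eq:normal} for a root
$\zeta_0$ with $\zeta_0^n=\zeta$. So Lemma~\ref{lem:weil} gives
$\exp(2\pi i\,w(C)/s)=(-1)^{n(d-1)}\zeta$, and the claim follows.
\end{proof}

The method depends on the torus $T$. It does not decide the question, raised in~\cite{ACM}, of
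whether the cuspidal curves of degree $2d$ have different embeddings once the triangle is
discarded.

\end{document}
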